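\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cen}{Z}
\DeclareMathOperator{\Fit}{Fit}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\begin{document}

\title[Kegel--Wielandt and It\^{o} theorems for skew braces]{The theorems of Kegel--Wielandt and It\^{o} for skew braces}
\author{Claude}
\date{Autonomous unpublished manuscript}

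\begin{abstract}
We study skew left braces that are the sum of two trivial subbraces, with no invariance assumption on either factor. We prove a Kegel--Wielandt theorem: a finite skew left brace of this kind is solvable if the two factors are nilpotent groups. For abelian factors we show that It\^{o}'s theorem holds up to one section, which is a commutative radical ring, and that the derived length is unbounded even for finite left braces. We give an application to multipermutation solutions of the Yang--Baxter equation. Finally, we construct continuum many simple left braces with additive group $\Z^2$ and free multiplicative group, each of them the sum of two trivial cyclic subbraces.
\end{abstract}

\maketitle

\section*{Introduction}

Non-degenerate set-theoretic solutions of the Yang--Baxter equation are governed by skew braces~\cite{Rump,GV}. The groups attached to a solution in~\cite{ESS} carry this structure, and combinatorial properties of the solution translate into nilpotency and solvability conditions on it. For groups, two classical theorems derive conditions of this kind from a factorization. It\^{o}~\cite{Ito} proved that a product of two abelian subgroups is metabelian, and Kegel and Wielandt~\cite{Kegel,Wielandt} proved that a finite product of two nilpotent subgroups is solvable. Their strength is that nothing is assumed about the way the factors sit in the group. Sysak asked how much of this theory extends to skew braces, see~\cite{JKVV}.

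The first answer was given by Jespers, Kubat, Van Antwerpen, and Vendramin~\cite{JKVV}. They proved that a sum of two trivial strong left ideals is meta-trivial. They also pointed out a simple left brace of size $72$ that is the sum of two left and right nilpotent left ideals, which rules out the most obvious analog of the Kegel--Wielandt theorem. Further versions of It\^{o}'s theorem were found by Tsang~\cite{Tsang}, for trivial factors that are left and right ideals of the opposite skew brace, and in~\cite{BE}, for abelian factors one of which is a left and right ideal. All these theorems impose some invariance on the factors.

In this paper the factors are arbitrary trivial subbraces. Our first main result is that the Kegel--Wielandt theorem then does hold: \emph{a finite skew left brace that is the sum of two trivial subbraces, both nilpotent as groups, has a composition series with factors of prime order}. For trivial skew braces this is exactly the classical theorem, which we use in the proof. Solvability of the additive and multiplicative groups is far from enough for this conclusion, as finite simple left braces show. The conclusion fails if one factor is allowed to be a nilpotent ring, or a trivial skew brace on a metacyclic group, even when the other one is trivial and cyclic. The proof also gives a local criterion for multipermutation solutions.

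Our second main result determines what remains of It\^{o}'s theorem. If a skew left brace is both the sum and the product of two abelian subbraces, then it has a series of length three whose outer factors are abelian and whose middle factor is a commutative radical ring. The middle factor cannot be removed. Indeed, finite left braces that are sums of two trivial subbraces have unbounded derived length. Thus abelian factors already behave here as nilpotent factors were recently shown to behave for groups by Li, Nasybullov, and Gong~\cite{LNG}.

For finite skew braces, being the sum of two subbraces is the same as being their product. Our third main result shows how different the infinite case is: \emph{there is a simple left brace with additive group $\Z^2$ in which both coordinate axes are trivial subbraces and whose multiplicative group is free of infinite rank}. Finite left braces have solvable multiplicative group~\cite{ESS}. Infinite counterexamples are known among radical rings~\cite{Nasybullov,BNY}, but we know of no earlier left brace with finitely generated additive group and non-solvable multiplicative group.

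Section~\ref{basics} fixes the notation and adapts It\^{o}'s calculation to group actions. Section~\ref{nilpotent} contains the Kegel--Wielandt theorem (Theorem~\ref{thm:KW}) and the application to the Yang--Baxter equation (Corollary~\ref{cor:YB}). Abelian factors are treated in Section~\ref{abelian}, in Theorems~\ref{thm:Ito} and~\ref{thm:unbounded}. The simple left braces on $\Z^2$ are constructed in Section~\ref{cyclic}, in Theorem~\ref{thm:simple}.

\section{Skew braces and trivial subbraces}
\label{basics}

A \emph{skew left brace} is a set $A$ with two group operations $+$ and $\circ$ such that $a\circ(b+c)=a\circ b-a+a\circ c$ for all $a,b,c\in A$. It is a \emph{left brace} if $+$ is commutative. We write $a'$ for the inverse of $a$ in $(A,\circ)$, and we put
\[
\lambda_a(b)=-a+a\circ b,\qquad a*b=\lambda_a(b)-b.
\]
The map $a\mapsto\lambda_a$ is an action of $(A,\circ)$ on $(A,+)$ by automorphisms. Whenever an element of $A$ is said to act on a subset of $A$, this action is meant. For subsets $X$ and $Y$, the additive subgroup generated by all $x*y$ with $x\in X$ and $y\in Y$ is denoted by $X*Y$.

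A \emph{subbrace} is a subset that is a subgroup for both operations. It is \emph{trivial} if the two operations agree on it, and \emph{abelian} if they agree and are commutative. A \emph{left ideal} is an additive subgroup $I$ that is invariant under all $\lambda_a$. It is then a subbrace, and $a+I=a\circ I$ for all $a\in A$. A left ideal is \emph{strong} if it is normal in $(A,+)$, and it is an \emph{ideal} if it is normal in both groups. A strong left ideal $I$ is an ideal if and only if $I*A\subseteq I$, and $A*A$ is the smallest ideal with trivial quotient, see~\cite{CSV}. One calls $A$ \emph{right nilpotent} if the series $A^{(1)}=A$, $A^{(n+1)}=A^{(n)}*A$ reaches $0$.

\begin{defn}
Put $A^{[0]}=A$ and $A^{[n+1]}=A^{[n]}*A^{[n]}$. The skew left brace $A$ is \emph{solvable} if $A^{[n]}=0$ for some $n$. The least such $n$ is the \emph{derived length} of $A$, and $A$ is \emph{meta-trivial} if $A^{[2]}=0$.
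\end{defn}

This is the notion of~\cite{BCJO,KSV}; a more restrictive one, which we do not consider, is studied in~\cite{BEJP}. Solvability passes to subbraces, quotients, and extensions. Skew left braces of prime power order are solvable, since a $p$-group acting on a non-trivial finite $p$-group acts trivially on some non-trivial quotient.

Let $B$ and $C$ be subbraces of $A$. If $A$ is finite, then $B+C$ and $B\circ C$ both have $|B||C|/|B\cap C|$ elements. Hence
\begin{equation}
\label{eq:count}
A=B+C\iff A=B\circ C\qquad\text{for finite $A$.}
\end{equation}
We write $\Lambda_A=(A,+)\rtimes(A,\circ)$, so that $(a,x)(b,y)=(a+\lambda_x(b),x\circ y)$. If $B$ is a trivial subbrace, then the subgroup $\Lambda_B$ is the direct product $B\times B$.

\begin{lem}
\label{lem:Lambda}
Let $B$ and $C$ be trivial subbraces of a skew left brace $A$. If $A=B+C=B\circ C$, then $\Lambda_A=\Lambda_B\Lambda_C$.
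\end{lem}

\begin{proof}
Given $a,x\in A$, write $x=b_1\circ c_1$ and $\lambda_{b_1}^{-1}(a)=b+c$ with $b,b_1\in B$ and $c,c_1\in C$. As $\lambda_{b_1}$ fixes $b$, we get $(b,b_1)(c,c_1)=(\lambda_{b_1}(b+c),x)=(a,x)$.
\end{proof}

If a group $S$ acts by automorphisms on an additively written group $N$, then $[N,S]$ denotes the subgroup generated by all $s(n)-n$. It is normal in $N$ and invariant under $S$. We use the standard fact that $[[N,S],S]=[N,S]$ when $N$ and $S$ are finite of coprime orders. The next lemma is the calculation of~\cite{Ito}, arranged so that no commutativity is required.

\begin{lem}
\label{lem:calculation}
Let a group $G=ST$ act by automorphisms on a group $N=B+C$, where $S,T,B,C$ are subgroups. Assume that $S$ fixes $B$ pointwise and $T$ fixes $C$ pointwise. Then:
\begin{enumerate}
\item $[N,S]$ is invariant under $G$,
\item the action of $\Cen(S)$ on $[N,S]$ commutes with the action of $G$.
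\end{enumerate}
\end{lem}

\begin{proof}
We have $N=C+B$, and $s(c+b)-(c+b)=s(c)-c$ for $s\in S$, $b\in B$, and $c\in C$. So $[N,S]$ is generated by the elements $s(c)-c$. For $t\in T$ write $ts=s_1t_1$ with $s_1\in S$ and $t_1\in T$. Then
\[
t(s(c)-c)=s_1(c)-c,
\]
which proves (1). For $z\in\Cen(S)$ write $z(c)=c_1+b_1$ with $c_1\in C$ and $b_1\in B$. Then
\[
z(s(c)-c)=s(z(c))-z(c)=s(c_1)-c_1.
\]
Here $s_1$ does not depend on $c$, and $c_1$ does not depend on $s$. Therefore $zt$ and $tz$ both send $s(c)-c$ to $s_1(c_1)-c_1$. Since $z$ also commutes with $S$, this proves (2).
\end{proof}

\section{Finite skew left braces with nilpotent factors}
\label{nilpotent}

We first treat nilpotent additive groups. There the task is to show that the Sylow subbraces cannot act on one another in the circular way that produces simple braces. We need two lemmas. In the first one, $V^S$ denotes the set of fixed points of $S$.

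\begin{lem}
\label{lem:module}
Let $G=ST$ be a finite group, where $S$ and $T$ are nilpotent subgroups. Let $V$ be a finite $\F_pG$-module with $V=V^S+V^T$. Then on each composition factor of $V$ at least one of $S$ and $T$ acts trivially.
\end{lem}

\begin{proof}
Let $W$ be a composition factor. The hypothesis passes to quotients of $V$, so we may assume that $W$ is a submodule. After factoring out a submodule that is maximal among those meeting $W$ trivially, we may assume that every non-zero submodule contains $W$. We may also assume that $G$ acts faithfully on $V$.

If $S$ and $T$ are $p$-groups, then so is $G$, and $G$ acts trivially on $W$. Otherwise, by symmetry, we may choose an element $z\ne1$ of $\Cen(S)$ of order prime to $p$. By Lemma~\ref{lem:calculation}, $X=[V,S]$ is a submodule on which $z$ commutes with $G$. By coprimeness $(z-1)V=(z-1)X$, and $z-1$ is injective on this subspace. It is a non-zero submodule, so it contains $W$. Thus the action of $z$ on $W$ commutes with $G$ and fixes no non-zero vector.

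Let $0\ne w\in W$ and write $w=u+v$ with $u\in V^S$ and $v\in V^T$. Since $G=TS$, the orbit of $u$ is
\[
Gu=Tu=Tw-v\subseteq W-v=u+W.
\]
Hence $G$ acts by affine maps on $u+W$. This action is not transitive, because $0\notin Tw$. Let $\overline G$ be the induced group of affine maps. The translations in $\overline G$ form a submodule of $W$, which is proper and therefore zero. So $\overline G$ embeds in $\GL(W)$, and the image of $z$ is central in $\overline G$. As $u$ is the only fixed point of $z$ in $u+W$, it is fixed by all of $G$. It follows that $T$ fixes $w=u+v$.
\end{proof}

\begin{lem}
\label{lem:automorphism}
Let $P=B+C$ be a finite skew left brace, where $B$ and $C$ are trivial subbraces. Let $\sigma$ be an automorphism of $P$ of order prime to $|P|$ that fixes $B$ pointwise. Then the subgroups
\[
U=\langle\sigma(x)-x:x\in P\rangle\leq(P,+),\qquad
U^\circ=\langle\sigma(x)\circ x':x\in P\rangle\leq(P,\circ)
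\]
are equal, and $U$ is an ideal of $P$.
\end{lem}

\begin{proof}
The subgroup $U$ is normal in $(P,+)$. The subgroup $U^\circ$ is normal in $(P,\circ)$, and it is also generated by the elements $x'\circ\sigma(x)$.

The group $G=(P,\circ)\rtimes\langle\sigma\rangle$ acts on $(P,+)$. By~\eqref{eq:count}, it is the product of $S=B\times\langle\sigma\rangle$ and $T=C$. By Lemma~\ref{lem:calculation}, the subgroup $X=[P,S]$ is $G$-invariant, and $\sigma$ commutes with $G$ on $X$. Since $U\subseteq X$, coprimeness gives $U=[U,\langle\sigma\rangle]=[X,\langle\sigma\rangle]$. Hence $U$ is $G$-invariant, so it is a strong left ideal. Moreover, $\lambda_{\sigma(x)}=\sigma\lambda_x\sigma^{-1}$ agrees with $\lambda_x$ on $X$. Thus $U^\circ$ acts trivially on $U$.

For $x\in P$ we have $\sigma(x)\in x+U=x\circ U$, and therefore $U^\circ\subseteq U$. As $w\circ u=w+u$ for all $w\in U^\circ$ and $u\in U$, the set $U^\circ$ is an additive subgroup, and
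\[
\sigma(u)\in U^\circ\circ u=U^\circ+u\qquad\text{for all $u\in U$.}
\]
Hence $U=[U,\langle\sigma\rangle]\subseteq U^\circ$. So the strong left ideal $U$ equals $U^\circ$, which is normal in $(P,\circ)$.
\end{proof}

If $(A,+)$ is finite and nilpotent, we write $A_p$ for its Sylow $p$-subgroup and $A_{p'}$ for its Hall $p'$-subgroup. Both are strong left ideals. In particular, they are subgroups of $(A,\circ)$, of order a power of $p$ and of order prime to $p$, respectively.

\begin{pro}
\label{pro:nilpotent}
Let $A=B+C$ be a finite skew left brace with nilpotent additive group, where $B$ and $C$ are trivial subbraces. For each prime $q$ put $U_q=A_{q'}*A_q$, and let $U$ be the sum of all the $U_q$. Then:
\begin{enumerate}
\item $U_q$ is an ideal of $A$ that acts trivially on $A_{q'}$,
\item $U$ and $A/U$ are direct products of skew left braces of prime power order.
\end{enumerate}
In particular, $A$ is solvable.
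\end{pro}

\begin{proof}
The groups $B$ and $C$ are nilpotent. Projecting onto direct factors of $(A,+)$ gives $A_p=B_p+C_p$ and $A_{p'}=B_{p'}+C_{p'}$. By~\eqref{eq:count}, Lemma~\ref{lem:module} applies to the action of $(A,\circ)$ on the Frattini quotient of each $(A_p,+)$. Let $R$ be the intersection of the kernels of the actions on all composition factors of these modules. Then $(A,\circ)/R$ is nilpotent. Furthermore, $R$ induces a $p$-group on the Frattini quotient of $A_p$, and hence on $A_p$. Thus
\begin{equation}
\label{eq:R}
R\cap A_{p'}\text{ acts trivially on }A_p\text{ for every prime }p.
\end{equation}

Fix $q$, and let $t\in A_{q'}$ and $x\in A_q$. Then
\[
t\circ x=t+\lambda_t(x)=\lambda_t(x)+t=\lambda_t(x)\circ t_1
\]
for some $t_1\in A_{q'}$. Comparing $q$-parts and $q'$-parts in the nilpotent group $(A,\circ)/R$, we obtain
\begin{equation}
\label{eq:parts}
\lambda_t(x)\circ x'\in R,\qquad t_1\circ t'\in R.
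\end{equation}
By~\eqref{eq:R}, the maps $\lambda_t$ and $\lambda_{t_1}$ agree on $A_q$. So $\lambda_t\lambda_x=\lambda_{\lambda_t(x)}\lambda_t$ on $A_q$. This says that $\lambda_t$ restricts to an automorphism of the skew left brace $A_q$. The order of this automorphism is prime to $q$.

If $t\in B_{q'}\cup C_{q'}$, then $\lambda_t$ fixes $B_q$ or $C_q$ pointwise. By Lemma~\ref{lem:automorphism}, $\{t\}*A_q$ is an ideal of $A_q$, and it is generated multiplicatively by the elements $\lambda_t(x)\circ x'$. By~\eqref{eq:parts}, it lies in $R$. Since $A_{q'}=B_{q'}\circ C_{q'}$, the sum of these ideals is $U_q$. A sum of ideals is also their product, so $U_q$ is an ideal of $A_q$ contained in $R$.

By~\eqref{eq:R}, $U_q$ acts trivially on $A_{q'}$. Hence $U_q*A=U_q*A_q\subseteq U_q$. Also, $U_q$ is normal in $(A,+)$ and invariant under both $A_q$ and $A_{q'}$. This proves (1). In $U$ and in $A/U$, Sylow subbraces for different primes act trivially on each other, and (2) follows.
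\end{proof}

To pass to arbitrary additive groups we use three facts on a finite group $G=ST$ with nilpotent subgroups $S$ and $T$. An account of them is given in~\cite[Chapter~2]{AFG}.
\begin{enumerate}
\item[(a)] The group $G$ is solvable~\cite{Kegel,Wielandt}.
\item[(b)] The Fitting subgroup $F=\Fit(G)$ satisfies $F=(F\cap S)(F\cap T)$~\cite{Pennington}.
\item[(c)] If $G$ is non-abelian and has a maximal subgroup with trivial core, and if its minimal normal subgroup is a $p$-group, then one of $S$ and $T$ is a Sylow $p$-subgroup and the other is a Hall $p'$-subgroup~\cite{Gross}.
\end{enumerate}
Recall that in the situation of (c) the minimal normal subgroup $V$ is unique and equal to its own centralizer, and that $G/V$ has no non-trivial normal $p$-subgroup.

\begin{thm}
\label{thm:KW}
Let $A=B+C$ be a finite skew left brace, where $B$ and $C$ are trivial subbraces that are nilpotent as groups. Then $A*(A*A)\subseteq\Fit(A,+)$, and $A$ is solvable. Moreover, there is a chain of subbraces
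\[
0=I_0\subset I_1\subset\dotsb\subset I_n=A
\]
in which each $I_{j-1}$ is an ideal of prime index in $I_j$.
\end{thm}

\begin{proof}
Write $\Lambda=\Lambda_A=N\rtimes G$, where $N=(A,+)$ and $G=(A,\circ)$. Let $B_N,C_N\leq N$ and $B_G,C_G\leq G$ be the copies of $B$ and $C$. Then $N=B_NC_N$ and $G=B_GC_G$. By Lemma~\ref{lem:Lambda}, $\Lambda$ is the product of the nilpotent subgroups
\[
\Lambda_B=B_N\times B_G,\qquad \Lambda_C=C_N\times C_G.
\]
So $\Lambda$ is solvable by (a). Let $D$ be the normal closure in $\Lambda$ of $[[N,G],G]=A*(A*A)$.

Let $\overline\Lambda$ be the quotient of $\Lambda$ by the core of a maximal subgroup. We claim that the image $\overline D$ is abelian. We may assume that $\overline\Lambda$ is non-abelian and that $\overline N\ne1$. Then $\overline N$ contains the minimal normal subgroup $V$ of $\overline\Lambda$, which is an abelian $p$-group. By (c) and symmetry, we may assume that $\overline{\Lambda_B}$ is a $p$-group and $\overline{\Lambda_C}$ is a $p'$-group. Thus $\overline{B_N}$ is a Sylow $p$-subgroup of $\overline N$, and $\overline{C_N}$ is a Hall $p'$-subgroup of $\overline N$. In particular $V\leq\overline{B_N}$. So $\overline{B_G}$ centralizes $V$, and hence $\overline{B_G}\leq V$.

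Let $N_0$ and $G_0$ be the images of $N$ and $G$ in $\overline\Lambda/V$. We have just shown that $G_0$ is the image of $C_G$. The subgroup $F_0=\Fit(N_0)$ is nilpotent and normal in $\overline\Lambda/V$, so it is a $p'$-group. It therefore lies in the image of $C_N$, and so it is centralized by $G_0$. The centralizer of $F_0$ is normal in $\overline\Lambda/V$, so it contains $[N_0,G_0]$. As the Fitting subgroup of a finite solvable group contains its own centralizer, $[N_0,G_0]\leq F_0$. Hence $[[N_0,G_0],G_0]=1$, that is, $\overline D\leq V$. This proves the claim.

The cores of the maximal subgroups intersect in the Frattini subgroup $\Phi(\Lambda)$. So $D$ is abelian modulo $\Phi(\Lambda)$, and the Frattini argument shows that $D$ is nilpotent. Thus $A*(A*A)$ is contained in $F=\Fit(A,+)$.

The characteristic subgroup $F$ is a strong left ideal. By (b), it is the sum of the trivial subbraces $F\cap B$ and $F\cap C$, so it is solvable by Proposition~\ref{pro:nilpotent}. Since $A^{[2]}\subseteq A*(A*A)\subseteq F$, the skew left brace $A$ is solvable. Finally, each $A^{[j]}/A^{[j+1]}$ is a trivial skew left brace on a finite solvable group. Composition series of these groups give the required chain.
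\end{proof}

Neither triviality nor nilpotency can be omitted from Theorem~\ref{thm:KW}, even for only one of the factors. To see this, recall from~\cite[Theorem~2.3]{SV} that an additively written group with an exact factorization $A=B+C$ is a skew left brace with
\begin{equation}
\label{eq:exact}
(b+c)\circ a=b+a+c,\qquad \lambda_{b+c}(a)=-c+a+c.
\end{equation}
The subbrace $B$ is trivial, and so is $C$ if it is an abelian group. Every normal subgroup of $(A,+)$ is a strong left ideal.

\begin{exa}
\label{exa:48}
Let $A=\{(\tau,i)\in S_4\times\Z/4:\sgn\tau=(-1)^i\}$. This group has an exact factorization through $B=\{(\tau,i)\in A:\tau\in S_3\}\cong C_3\rtimes C_4$ and the cyclic group $C$ generated by $c=((1234),1)$. The skew left brace~\eqref{eq:exact} is then the sum of a trivial metacyclic subbrace and a trivial cyclic subbrace. Consider the strong left ideal $I=A_4\times\{0\}$. It contains an element of the form $b+c$ with $b\in B$, and this element acts on $A_4$ as conjugation by a $4$-cycle. Hence $I*I=I$, and $A$ is not solvable.
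\end{exa}

\begin{exa}
The non-solvable skew left brace $I$ of Example~\ref{exa:48} is the sum of the trivial subbrace $I\cap B$ of size three and a strong left ideal of size four. The latter is a commutative nilpotent ring. Simple skew left braces of size $12$, such as $I$, already appear in~\cite{KSV}.
\end{exa}

\begin{cor}
\label{cor:local}
Let $A$ be as in Proposition~\ref{pro:nilpotent}. If $(A_p)^{(m)}=0$ for all primes $p$, then $A^{(2m-1)}=0$. In particular, $A$ is right nilpotent if and only if all the $A_p$ are.
\end{cor}

\begin{proof}
By Proposition~\ref{pro:nilpotent}(2), $A^{(m)}\subseteq U$. Let $u=\sum_q u_q\in U$ and $a=\sum_q a_q\in A$, where $u_q\in U_q$ and $a_q\in A_q$. By Proposition~\ref{pro:nilpotent}(1), $u*a=\sum_q u_q*a_q$. Induction on $k$ gives $A^{(m+k)}\subseteq\sum_q\bigl(U_q\cap (A_q)^{(k+1)}\bigr)$. Now take $k=m-1$.
\end{proof}

Every finite skew left brace has Sylow subbraces~\cite{Truman}. The following corollary thus contains a version of Burnside's $p^aq^b$-theorem.

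\begin{cor}
Assume in Theorem~\ref{thm:KW} that $|B|$ and $|C|$ are coprime. Then $A$ has derived length at most four. In particular, this holds for every skew left brace of size $p^aq^b$ that has trivial subbraces of sizes $p^a$ and $q^b$, where $p$ and $q$ are distinct primes.
\end{cor}

\begin{proof}
Let $F=\Fit(A,+)=(F\cap B)+(F\cap C)$. Each $F_p$ lies in $B$ or in $C$, so it is trivial. By Corollary~\ref{cor:local}, $F^{[2]}\subseteq F^{(3)}=0$. Since $A^{[2]}\subseteq F$, we get $A^{[4]}=0$.
\end{proof}

Let $(X,r)$ be a finite involutive non-degenerate solution of the Yang--Baxter equation, with $r(x,y)=(\sigma_x(y),\tau_y(x))$. Its permutation group $\mathcal G(X,r)=\langle\sigma_x:x\in X\rangle$ is naturally the multiplicative group of a left brace. The solution is \emph{multipermutation} if repeatedly identifying points $x$ and $y$ with $\sigma_x=\sigma_y$ leads to a single point. This happens if and only if the left brace $\mathcal G(X,r)$ is right nilpotent, see~\cite[Proposition~6]{CGS} and~\cite[Theorem~5.15]{GI}.

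\begin{cor}
\label{cor:YB}
Let $(X,r)$ be a finite involutive non-degenerate solution such that $\mathcal G(X,r)$ is the sum of two trivial subbraces. Then $(X,r)$ is multipermutation if and only if all Sylow subbraces of $\mathcal G(X,r)$ are right nilpotent. This is the case if the permutation group has abelian Sylow subgroups.
\end{cor}

\begin{proof}
The first claim follows from Corollary~\ref{cor:local}. A left brace with abelian multiplicative group is a commutative radical ring with multiplication $*$, see~\cite{Rump}, and finite radical rings are nilpotent.
\end{proof}

The factorization is essential here, since there are non-trivial finite simple left braces whose multiplicative Sylow subgroups are all abelian~\cite{CJO}.

\section{Skew left braces with abelian factors}
\label{abelian}

In this section $A$ may be infinite. Let $D(A)$ be the sum of $A*A$ and the derived subgroup of $(A,+)$. This is the smallest ideal of $A$ with abelian quotient. Let $E(A)$ be the derived subgroup of $(A,\circ)$, so that $E(A)\subseteq D(A)$.

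\begin{thm}
\label{thm:Ito}
Let $A$ be a skew left brace such that $A=B+C=B\circ C$, where $B$ and $C$ are abelian subbraces. Put $D=D(A)$ and $E=E(A)$. Then:
\begin{enumerate}
\item $D$ is a left brace, and $E$ is an abelian ideal of $D$ that acts trivially on $D$,
\item $D/E$ is a commutative radical ring,
\item $A$ is solvable if and only if the ring $D/E$ is nilpotent. This holds whenever $B$ and $C$ are finitely generated.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{lem:Lambda}, $\Lambda_A$ is a product of two abelian subgroups. By It\^{o}'s theorem, its derived subgroup is abelian. This subgroup contains all $(d,0)$ with $d\in D$ and all $(0,e)$ with $e\in E$. So $(D,+)$ is abelian and $E$ acts trivially on $D$. In particular, $E$ is an abelian subbrace. For $d\in D$ and $e\in E$ we have
\[
d\circ e\circ d'=d+\lambda_d(e+d')=d+\lambda_d(e)-d=\lambda_d(e).
\]
As $E$ is normal in $(A,\circ)$, it is an ideal of $D$. Both groups of $D/E$ are abelian, which gives (2).

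The terms of the derived series of a radical ring $R$ are the powers $R^{2^n}$. Since $E$ and $A/D$ are abelian, this gives the first part of (3). Now let $B$ and $C$ be finitely generated. Then $\Lambda_A$ is a solvable product of two polycyclic groups, so it is polycyclic~\cite{LR}. Hence $R=D/E$ is finitely generated as an additive group. It lies in the Jacobson radical of the finitely generated commutative ring $\Z\oplus R$, and so it is nilpotent.
\end{proof}

Every commutative radical ring appears in such a skew left brace. This follows from Sysak's construction of factorized groups from radical rings, see~\cite[Chapter~6]{AFG}.

\begin{exa}
Let $R$ be a commutative radical ring. Let $(A,+)$ be the group, under composition, of the maps $z\mapsto az+e$ of $\Z\oplus R$ with $a\in1+R$ and $e\in R$. The stabilizer $B$ of $0$ and the stabilizer $C$ of $1$ are abelian and form an exact factorization. Hence the skew left brace~\eqref{eq:exact} satisfies the hypotheses of Theorem~\ref{thm:Ito}. The translations $\tau_r\colon z\mapsto z+r$ form an ideal with abelian quotient. The $C$-component of $\tau_r$ has slope $(1+r)^{-1}$, so $\tau_r\circ\tau_s=\tau_{r+s+rs}$. Thus this ideal is isomorphic to $R$.
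\end{exa}

The additive group in this example is non-abelian unless $R^2=0$. For involutive solutions one needs left braces, and for those we use a truncated form of the gauge action of a group of paths on the space of connections. For Lie groups this action is studied in~\cite{Terng}.

\begin{thm}
\label{thm:unbounded}
For every prime $p$ there is a finite left brace of $p$-power size that is the direct sum of two trivial subbraces and has derived length at least $\log_2p$.
\end{thm}

\begin{proof}
Let $K=\F_p[x,t]/(x,t)^p$ and $M=\F_p[x,t]/(x,t)^{p-1}$. Differentiation with respect to $t$ is a surjective derivation $K\to M$, $f\mapsto\dot f$. Its kernel is the image $K_0$ of $\F_p[x]$, and
\begin{equation}
\label{eq:split}
K=K_0\oplus tK=K_0\oplus(t-x)K.
\end{equation}
Let $G$ be the set of maps $\gamma\colon z\mapsto az+e$, with $a,e\in K$, such that
\[
\gamma(1)\in1+tK,\qquad \gamma(0)\in(t-x)K.
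\]
Here $a=\gamma(1)-\gamma(0)$ is a unit. So $G$ is a group under composition, of size $|M|^2$. For $\gamma\in G$ and $(\alpha,\beta)\in A=M\oplus M$ put
\[
\gamma\cdot(\alpha,\beta)=(\alpha,\,a\beta-e\alpha),\qquad
\pi(\gamma)=(a^{-1}\dot a,\ \dot e-ea^{-1}\dot a).
\]
The first formula is an action of $G$ on $A$. The Leibniz rule gives the cocycle identity $\pi(\gamma\delta)=\pi(\gamma)+\gamma\cdot\pi(\delta)$. If $\pi(\gamma)=0$, then $a,e\in K_0$. By~\eqref{eq:split}, $\gamma$ then fixes $0$ and $1$, so it is the identity. Hence $\pi$ is injective, and it is bijective because $|G|=|A|$. Therefore $\pi(\gamma)\circ\pi(\delta)=\pi(\gamma\delta)$ makes $A$ a left brace, in which $\lambda_{\pi(\gamma)}$ is the action of $\gamma$.

The stabilizers of $0$ and of $1$ in $G$ are given by $e=0$ and by $e=1-a$, and each has size $|M|$. Their images under $\pi$ are therefore
\[
B=\{(\alpha,0):\alpha\in M\},\qquad C=\{(\alpha,-\alpha):\alpha\in M\}.
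\]
Each stabilizer fixes its image pointwise. So $B$ and $C$ are trivial subbraces, and $(A,+)=B\oplus C$.

For $k\geq0$ put $u_k=(0,x^k)$. Then $u_k=\pi(\gamma)$ for the element $\gamma\in G$ with $a=1+x^{k+1}$ and $e=x^k(t-x)$. It follows that $u_k*u_k=u_{2k+1}$. By induction, $u_{2^n-1}\in A^{[n]}$, and this element is non-zero whenever $2^n<p$.
\end{proof}

\begin{rem}
For $p\geq5$ these left braces are not meta-trivial, so the It\^{o} theorem of~\cite{JKVV} does not extend from left ideals to subbraces. Their direct product over all primes is a non-solvable left brace that satisfies the hypotheses of Theorem~\ref{thm:Ito}. Hence Theorem~\ref{thm:KW} needs finiteness, even for abelian factors.
\end{rem}

\section{Simple left braces with cyclic factors}
\label{cyclic}

By Theorem~\ref{thm:Ito}, a skew left brace that is both the sum and the product of two trivial cyclic subbraces is solvable. We now show that a sum of two such subbraces can be infinite and simple.

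Let $G$ be a group of affine maps $u\mapsto Lu+v$, with $L\in\GL_2(\Z)$ and $v\in\Z^2$, that acts regularly on $\Z^2$. Let $\gamma_v$ be the element of $G$ sending $0$ to $v$. Then $v\circ w=\gamma_v(w)$ makes $\Z^2$ a left brace with multiplicative group $G$, and $\lambda_v$ is the linear part of $\gamma_v$, see~\cite{GV}. We build $G$ by ping-pong, adding one free generator at a time as in~\cite{MS}. The resulting groups are affine relatives of Neumann's subgroups of $\SL_2(\Z)$, which act regularly on primitive vectors~\cite{Neumann}.

Fix a total order $\prec$ on $\Z^2$ such that $\|u\|<\|v\|$ implies $u\prec v$, where the norm is Euclidean. Then $0$ is the least element, and each element has finitely many predecessors. For an affine bijection $g$ of $\Z^2$ put
\[
\Omega(g)=\{w\in\Z^2:g^{-1}(w)\prec w\}.
\]

\begin{defn}
A family $(g_i)$ of affine bijections of $\Z^2$ is \emph{separated} if no $g_i$ has a fixed point in $\Z^2$ and all the sets $\Omega(g_i)$ and $\Omega(g_i^{-1})$ are pairwise disjoint. A point is \emph{covered} if it lies in one of these sets. A \emph{gap} is a non-empty open set of lines through the origin of $\mathbb R^2$ whose union contains only finitely many covered points.
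\end{defn}

\begin{lem}
\label{lem:pingpong}
A separated family that covers every non-zero point freely generates a group acting regularly on $\Z^2$.
\end{lem}

\begin{proof}
Let $h$ be one of the maps $g_i^{\pm1}$. If $u\notin\Omega(h^{-1})$, then $u\prec h(u)$, since $h$ has no fixed point. So $h(u)\in\Omega(h)$. The point $0$ is never covered. By induction, a non-empty reduced word $h_1\dotsm h_k$ sends $0$ into $\Omega(h_1)$, and hence does not fix $0$. Thus the group is free on the $g_i$, and the stabilizer of $0$ is trivial. Each non-zero point is moved to a smaller one by some $g_i^{\pm1}$, so every orbit contains $0$.
\end{proof}

\begin{lem}
\label{lem:extension}
Consider a finite separated family that has a gap. Let $v\ne0$ be a point that is not covered, and let $m\geq1$. Then there are infinitely many $L\in\SL_2(\Z)$ such that:
\begin{enumerate}
\item $L-1$ is invertible modulo $m$,
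\item adding $g\colon u\mapsto Lu+v$ gives a separated family that has a gap and covers $v$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Sigma$ be a gap. Choose a parabolic element of $\SL_2(\Z)$ whose fixed line belongs to $\Sigma$. Conjugating $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ by a high power of it, we obtain a matrix $P$ whose expanding eigenline $\ell^+$ and contracting eigenline $\ell^-$ both belong to $\Sigma$. Note that $\det(P-1)=-1$. Choose pairwise disjoint non-empty open subsets $\Sigma^+,\Sigma^-,\Sigma_0$ of $\Sigma$ with $\ell^\pm\in\Sigma^\pm$.

Put $\kappa=1+\|v\|$ and
\[
Y_n^{\pm}=\{u\in\Z^2\setminus\{0\}:\|P^{\mp n}u\|\leq\kappa\|u\|\}.
\]
Writing $u$ in a basis of eigenvectors shows that the lines spanned by the points of $Y_n^\pm$ converge uniformly to $\ell^\pm$ as $n\to\infty$. Since $\ell^+$ and $\ell^-$ are irrational, we have $\|P^{\mp n}u\|\to\infty$ for each fixed $u\ne0$ in $\Z^2$. So $Y_n^\pm$ avoids any given finite set when $n$ is large.

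Let $g(u)=P^nu+v$. Every non-zero point of $\Z^2$ has norm at least $1$, and hence
\begin{align*}
\|g(w)\|\leq\|w\| &\implies w\in Y_n^-,\\
\|g^{-1}(w)\|\leq\|w\| &\implies w\in\{v\}\cup(v+Y_n^+).
\end{align*}
For large $n$, the points of $Y_n^-$ lie on lines of $\Sigma^-$, and those of $v+Y_n^+$ lie on lines of $\Sigma^+$. Moreover, none of these points equals $v$ or is covered by the given family. So the two sets on the right are disjoint and contain no covered point. They contain $\Omega(g^{-1})$ and $\Omega(g)$, respectively, and a fixed point of $g$ would lie in both. Thus the enlarged family is separated, and $\Sigma_0$ is a gap for it. It covers $v$ because $g^{-1}(v)=0$.

Finally, there are infinitely many $n$ with $P^n\equiv P\pmod m$. For all large $n$ of this kind, $L=P^n$ satisfies (1) and (2).
\end{proof}

\begin{thm}
\label{thm:simple}
There are continuum many pairwise non-isomorphic left braces $A$ with additive group $\Z^2$ such that:
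\begin{enumerate}
\item $\Z\times\{0\}$ and $\{0\}\times\Z$ are trivial subbraces,
\item $(A,\circ)$ is a free group of countably infinite rank,
\item $A$ is simple.
\end{enumerate}
\end{thm}

\begin{proof}
We start with the maps
\[
g_1(x,y)=(x+4y+1,\,y),\qquad g_2(x,y)=(x,\,y+4x+1),
\]
which have no fixed points in $\Z^2$. If $(x,y)\in\Omega(g_1^{\pm1})$, then $|x\mp(4y+1)|\leq|x|$. This forces $\pm x(4y+1)>0$ and $|4y+1|\leq2|x|$. So $\Omega(g_1)$ and $\Omega(g_1^{-1})$ are disjoint, and they consist of non-zero points with $|x|\geq2|y|$. The symmetric statements hold for $g_2$. Hence $(g_1,g_2)$ is separated, and the lines of slope strictly between $1/2$ and $2$ form a gap.

For each $m=1,2,\dotsc$ in turn, we apply Lemma~\ref{lem:extension} twice. The first time, $v$ is the least non-zero point that is not yet covered. The second time, $v=v_m$ is a non-zero point of $m\Z^2$ that is not yet covered. Such points exist because there is always a gap. The resulting infinite family is separated and covers every non-zero point. By Lemma~\ref{lem:pingpong}, it defines a left brace $A$ satisfying (2).

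Since $g_1^k(x,0)=(x+k,0)$, we have $(k,0)\circ(x,0)=(k+x,0)$. The same argument applies to the other axis, and (1) follows.

Let $I$ be a non-zero ideal of $A$. If $(x,y)\in I$, then $I$ contains
\[
(1,0)*(x,y)=(4y,0)\qquad\text{and}\qquad(0,1)*(x,y)=(0,4x).
\]
Applying this twice, we see that $I$ contains $m\Z^2$ for some $m\geq1$. So $v_m\in I$, and $I*A\subseteq I$ gives $(\lambda_{v_m}-1)\Z^2\subseteq I$. By construction, $\lambda_{v_m}-1$ is invertible modulo $m$. Hence $I=A$, which proves (3).

At each of the infinitely many steps, the matrix $L=\lambda_v$ can be chosen in more than one way. We therefore obtain continuum many operations $\circ$ on $\Z^2$. An isomorphism between two of the resulting left braces is an element of the countable group $\GL_2(\Z)$, so there are continuum many isomorphism classes.
\end{proof}

\end{document}
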